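# Generalized hyperbolic Ernst equations on Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fourth order Lagrangian system by which Tongas and Nijhoff generalized the Ernst equations for an Einstein–Maxwell–Weyl field is extended to an arbitrary constant coupling tensor. The extension is shown to be multi-dimensionally consistent exactly when the tensor defines a Jordan pair, and the irreducible fourth order systems are classified. They live on the Hermitian symmetric spaces of tube type, on the Grassmannians $\mathrm{Gr}(kd,(2k+1)d)$ and on the Cayley plane. Each has a Lax pair, a Bäcklund transformation and a reduction to Ernst equations. Every Drinfeld–Sokolov hierarchy of type $A$, $B$, $C$, $D$, $E_6$ or $E_7$ is encoded in one of them.

## 1 Introduction

The collision of plane waves in general relativity is governed by the hyperbolic Ernst equations [1]. When further massless fields are present, the Ernst potentials become coordinates on a larger symmetric space [2]. They form a pair $(E,\Phi)$ for a Maxwell field, and they are matrices in the effective theories of string gravity [3,4]. A Weyl neutrino field adds first order terms, which contain one arbitrary function of each null coordinate [5].

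The simplest of these equations are also tied to soliton hierarchies. Nijhoff, Hone and Joshi [6] found a scalar fourth order Lagrangian partial differential equation (PDE) whose expansions give the Korteweg–de Vries (KdV) hierarchy. It was shown in [7] that this *generating PDE* contains the Ernst–Weyl equation. Tongas and Nijhoff [8,9] then obtained a two-component system which plays the same role for the Boussinesq hierarchy and the Einstein–Maxwell–Weyl equations. Recently Nijhoff, Peng, Zhang and Zhang [10] gave a projective formulation of that system, and proposed higher rank as a natural extension.

The Lax pair of [8] makes sense in every rank. However, the passage to a fourth order system requires the inversion of a matrix of rank at most two, and so it stops at two components. In this paper we remove the obstruction by allowing the coupling between the components to be arbitrary.

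Let $V$ be a complex vector space of finite dimension. Let $T(x,y;z,w)$ be a constant tensor, symmetric in $x,y\in V$ and in $z,w\in V^*$. It defines triple products and a linear map $C(x,y):V^*\to V$ by

$$\langle w,\{x\,z\,y\}\rangle=\langle\{z\,x\,w\},y\rangle=T(x,y;z,w),\qquad C(x,y)z=\{x\,z\,y\}.\tag{1}$$

We call $T$ *nondegenerate* if $\det C(x,y)$ is not identically zero. For a $V$-valued field $f(u,v)$ and parameter functions $n(u)$, $m(v)$, we then consider the Lagrangian

$$L=-\frac{\langle C(f_{,u},f_{,v})^{-1}Y,\;Y\rangle}{2(u-v)},\qquad Y=(u-v)f_{,uv}+mf_{,u}-nf_{,v}.\tag{2}$$

A comma denotes partial differentiation, and $D$ will denote total differentiation. For $\{x\,z\,y\}=\langle z,x\rangle y+\langle z,y\rangle x$ and $\dim V=2$, (2) is the Lagrangian of [8] plus the inessential term $nm/(u-v)$. For $\dim V=1$ it gives the equation of [6].

Our results are the following.

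**(A)** The field equations are multi-dimensionally consistent if and only if

$$\{y\,z\,\{x\,w\,p\}\}=\{\{y\,z\,x\}\,w\,p\}-\{x\,\{z\,y\,w\}\,p\}+\{x\,w\,\{y\,z\,p\}\}\tag{3}$$

for all $x,y,p\in V$ and $z,w\in V^*$, that is, if and only if $(V,V^*)$ is a Jordan pair.

**(B)** The simple Jordan pairs with nondegenerate $T$ are exactly those of the following table. Here $\mathfrak g$ is the associated Lie algebra.

| $V$ | $\mathfrak g$ | $f$ is an affine coordinate on |
|---|---|---|
| $p\times p$ matrices | $\mathfrak{sl}(2p)$ | $\mathrm{Gr}(p,2p)$ |
| $kd\times(k+1)d$ matrices, $k,d\ge1$ | $\mathfrak{sl}((2k+1)d)$ | $\mathrm{Gr}(kd,(2k+1)d)$ |
| symmetric $N\times N$ matrices | $\mathfrak{sp}(2N)$ | the Lagrangian Grassmannian |
| skew $2k\times2k$ matrices, $k\ge2$ | $\mathfrak{so}(4k)$ | the spinor variety |
| $\mathbb C^N$, $N\ge3$ | $\mathfrak{so}(N+2)$ | the quadric |
| octonionic $1\times2$ matrices | $E_6$ | the Cayley plane |
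| Hermitian octonionic $3\times3$ matrices | $E_7$ | the Freudenthal variety |

**(C)** Miwa shifts of solutions of the Drinfeld–Sokolov hierarchy of $\mathfrak g$ solve the field equations, and the expansions of these equations return the complete hierarchy in Lax form. For constant non-integer $n$ and $m$, the shifted solutions satisfy no further polynomial differential equation in common.

**(D)** For each entry of the table, $L$ obeys a closure relation and is invariant, up to a divergence, under the adjoint group of $\mathfrak g$. The field equations have a Lax pair and a Bäcklund transformation, and they contain the Ernst–Weyl equations of the corresponding Hermitian symmetric space.

In particular, for every $r\ge2$ the Gel'fand–Dikii hierarchy of order $r$ has a fourth order Lagrangian generating PDE in two independent variables. It is $\mathrm{PGL}(r)$-invariant and lives on $\mathrm{Gr}(\lfloor r/2\rfloor,r)$. To our knowledge, only the cases $r=2,3$ were known.

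The link between multi-component integrable equations and Hermitian symmetric spaces is due to Fordy and Kulish [11]. The idea of extracting the Jordan identity from an integrability condition is due to Svinolupov [12]. Both works concern Schrödinger equations.

Section 2 proves (A) and gives the Lax pair. Section 3 proves (B) and the closure relation, and section 4 proves (C). Sections 5 and 6 complete the proof of (D), and section 7 contains a discussion. All statements are local, except that section 4 deals with formal series.

## 2 The field equations, their consistency and their Lax pair

Introduce an auxiliary field $z\in V^*$ and the Lagrangian

$$\Lambda=\langle z,f_{,uv}\rangle+\frac{\langle z,mf_{,u}-nf_{,v}\rangle+\frac12\langle z,\{f_{,u}\,z\,f_{,v}\}\rangle}{u-v}.\tag{4}$$

Its Euler–Lagrange equations are

$$Y+C(f_{,u},f_{,v})z=0,\tag{5}$$

$$z_{,uv}=D_u\,\frac{mz+\frac12\{z\,f_{,v}\,z\}}{u-v}-D_v\,\frac{nz-\frac12\{z\,f_{,u}\,z\}}{u-v}.\tag{6}$$

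Wherever $C$ is invertible, $L$ is the stationary value of $\Lambda$ with respect to $z$. The Euler–Lagrange equation of $L$ is therefore (6) with $z=-C^{-1}Y$. It expresses $f_{,uuvv}$ through derivatives of lower order.

Equation (6) is the condition for writing $z=a-b$, where $a_{,v}$ is the first fraction in (6) and $b_{,u}$ is the second. We impose the resulting system on every pair from a set of variables $u_i$, with parameter functions $n_i(u_i)$. With $u_{ij}=u_i-u_j$ and $z_{ij}=a_i-a_j$, it reads

$$u_{ij}f_{,ij}=n_if_{,j}-n_jf_{,i}-\{f_{,i}\,z_{ij}\,f_{,j}\},\tag{7}$$

$$u_{ij}a_{i,j}=n_jz_{ij}+\tfrac12\{z_{ij}\,f_{,j}\,z_{ij}\},\qquad i\ne j.\tag{8}$$

These equations define $D_j$ on the variables $a_i$ and $f_{,i}$ for $i\neq j$. The system is called *consistent* if $[D_j,D_k]$ annihilates $a_i$ and $f_{,i}$ identically, for all distinct $i,j,k$.

Suppose first that the system is consistent, and put $e_i=1/(u_{ij}u_{ik})$. The terms of degree five in $D_kf_{,ij}$ are $e_iP_{ij}+e_jP_{ji}$, where

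$$P_{ij}=\{\{f_{,i}\,z_{ik}\,f_{,k}\}\,z_{ij}\,f_{,j}\}-\tfrac12\{f_{,i}\,\{z_{ik}\,f_{,k}\,z_{ik}\}\,f_{,j}\}.\tag{9}$$

They must equal the corresponding terms $e_iP_{ik}+e_kP_{ki}$ of $D_jf_{,ik}$. The only linear relation among $e_i,e_j,e_k$ is that their sum vanishes. Hence

$$P_{ij}-P_{ik}-P_{ji}=0.$$

Set $(f_{,i},f_{,k},f_{,j})=(x,y,p)$, $z_{ik}=z$ and $z_{ij}=w$, so that $z_{jk}=z-w$. The part of the last equation which is bilinear in $z$ and $w$ is

$$\{\{x\,z\,y\}\,w\,p\}-\{\{x\,w\,p\}\,z\,y\}+\{\{p\,z\,y\}\,w\,x\}-\{p\,\{z\,y\,w\}\,x\}=0,$$

and this is (3).

Identity (3) says that the endomorphism $x\mapsto\{y\,z\,x\}$, acting contragrediently on $V^*$, annihilates $T$. It therefore holds also with $V$ and $V^*$ exchanged. The two identities together define a Jordan pair [13].

Conversely, assume (3). The Tits–Kantor–Koecher construction gives a graded Lie algebra

$$\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1,\qquad \mathfrak g_1=V,\quad\mathfrak g_{-1}=V^*,$$

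in which $\{x\,z\,y\}=[[x,z],y]$ and $\{z\,x\,w\}=[[z,x],w]$. We include in $\mathfrak g_0$ the grading element $\omega$, for which $\operatorname{ad}\omega=k$ on $\mathfrak g_k$. Define

$$A_i=e^{\operatorname{ad}a_i}(n_i\omega+f_{,i}).\tag{10}$$

For any derivation $\delta$ which annihilates $n_i$,

$$e^{-\operatorname{ad}a_i}\delta A_i=\delta f_{,i}+[\delta a_i,f_{,i}]+n_i\,\delta a_i.\tag{11}$$

We also have

$$e^{-\operatorname{ad}a_i}A_j=f_{,j}+\big(n_j\omega+[f_{,j},z_{ij}]\big)-\big(n_jz_{ij}+\tfrac12\{z_{ij}\,f_{,j}\,z_{ij}\}\big).\tag{12}$$

Let $F$ and $E$ be the differences between the left and right sides of (7) and (8), respectively. Equations (11) and (12) give

$$e^{-\operatorname{ad}a_i}\big(u_{ij}A_{i,j}-[A_i,A_j]\big)=F+[E,f_{,i}]+n_iE,$$

where the three terms on the right have degrees $1,0,-1$. Thus (7) and (8) imply

$$u_{ij}A_{i,j}=[A_i,A_j],\tag{13}$$

and they are equivalent to (13) when the $n_i$ do not vanish. Equation (13) is the compatibility condition of the linear system

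$$(u_i-\lambda)\psi_{,i}=A_i\psi.\tag{14}$$

By (13) and the Jacobi identity,

$$[D_j,D_k]A_i=(e_i+e_j+e_k)\,[A_i,[A_j,A_k]]=0.$$

Formula (11) with $\delta=[D_j,D_k]$ now gives $\delta f_{,i}=0$ and $n_i\delta a_i=0$. Since $\delta a_i$ is polynomial in the parameters, it vanishes as well. This proves (A).

## 3 The irreducible fourth order systems

From now on the Jordan pair is simple. Then $\mathfrak g$ is simple, and $\mathfrak g_0$ acts irreducibly on $V$. By Schur's lemma, the pairing of $V^*$ with $V$ is the restriction of an invariant form $(\,,)$ on $\mathfrak g$. Conversely, every simple $\mathfrak g$ with such a grading supplies the tensor $T=([x,z],[y,w])$.

The simple Jordan pairs of finite dimension over $\mathbb C$ are classified in [13, §17]. They are the rectangular, the skew and the symmetric matrices, all with $\{x\,z\,y\}=xzy+yzx$; the pairs of a quadratic form; and the two octonionic pairs of the table. We examine $\det C$ in each case.

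*Tube type.* The square matrices, the symmetric matrices, the skew matrices of even size, the quadratic forms and the pair of type $E_7$ come from Jordan algebras with a unit $e$. Here $\{e\,z\,e\}=2z$, so $T$ is nondegenerate.

*Rectangular matrices.* Let $V$ consist of the $p\times q$ matrices, with $d=q-p>0$. The matrices of rank less than $p$ have codimension $d+1\ge2$. For generic $x,y$, every nonzero member of the pencil $\alpha x+\beta y$ therefore has rank $p$. By Kronecker's theorem on pencils [14, Ch. XII], the pair $(x,y)$ is then equivalent to a direct sum of $d$ blocks

$$x_s=(I_{k_s}\;\,0),\qquad y_s=(0\;\,I_{k_s}),$$

of sizes $k_s\times(k_s+1)$, where $k_s\ge0$ and $\sum k_s=p$.

The map $C(x,y)$ respects the block decomposition. It sends the $(s,t)$ block of $z$, which has $(k_s+1)k_t$ entries, to a block with $k_s(k_t+1)$ entries. It can be invertible only if all the $k_s$ are equal, and then $d$ divides $p$.

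Suppose conversely that $k_s=k$ for all $s$. A block of an element of the kernel satisfies

$$z_{i,j-1}+z_{i+1,j}=0,\qquad 1\le i\le k,\quad1\le j\le k+1,$$

where the indices now label matrix entries and $z_{i,0}=z_{i,k+1}=0$. The entries thus alternate in sign along each diagonal. The equations with $j=1$ make the first column vanish below its top entry. Those with $j=k+1$ make the last column vanish above its bottom entry. Every diagonal contains one of these zeros, so $z=0$. Hence $T$ is nondegenerate exactly when $(p,q)=(kd,(k+1)d)$.

*Skew matrices of odd size.* Any two skew forms $x,y$ on $\mathbb C^{2k+1}$ have a common isotropic subspace $U$ of dimension $k+1$. To see this, take $e\neq0$ in the kernel of $x$, and a hyperplane through $e$ on which $y(e,\cdot)$ vanishes. Both forms descend to the quotient of the hyperplane by $e$, and induction on $k$ applies.

Both $x$ and $y$ map $U$ into its annihilator $U^0$, which has dimension $k$. Consequently $z\mapsto xzy+yzx$ maps $\bigwedge^2U$ into $\bigwedge^2U^0$. The second space is smaller when $k\ge1$, so $T$ is degenerate.

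*The pair of type $E_6$.* Here $x$ is a row and $z$ a column of two complex octonions, and $\{x\,z\,x\}=2x(zx)$. For $x=(1,0)$ and $y=(0,1)$, polarization gives $\{x\,z\,y\}=(z_2,z_1)$. So $T$ is nondegenerate, and (B) is proved.

The Lagrangian on the quadric is particularly explicit. The triple product is $\{x\,z\,y\}=(x\cdot z)y+(y\cdot z)x-(x\cdot y)z$. The map $C$ sends $x$ to $(x\cdot x)y$ and $y$ to $(y\cdot y)x$, and it acts as $-x\cdot y$ on their orthogonal complement. Inverting it, we obtain

$$L=\frac{1}{2(u-v)\,f_{,u}\cdot f_{,v}}\left(Y\cdot Y-\frac{(Y\cdot f_{,u})^2}{f_{,u}\cdot f_{,u}}-\frac{(Y\cdot f_{,v})^2}{f_{,v}\cdot f_{,v}}\right).\tag{15}$$

We next show that the copies $L_{ij}$ of $L$ in the planes $(u_i,u_j)$ obey the closure relation

$$D_kL_{ij}+D_iL_{jk}+D_jL_{ki}=0\tag{16}$$

on solutions of (7), (8). Lobb and Nijhoff [15] introduced this relation and proved it for the KdV generating PDE.

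On solutions $L_{ij}=\langle z_{ij},f_{,ij}\rangle+H_{ij}$, where $H_{ij}=-H_{ji}$ is the fraction in (4). The field equations take the form

$$f_{,ij}=-\partial H_{ij}/\partial a_i,\qquad a_{i,j}=\partial H_{ij}/\partial f_{,i}.$$

For $(i,j,k)$ in cyclic order, put $N_i=\langle a_{i,k},f_{,ij}\rangle-\langle a_{i,j},f_{,ik}\rangle$. The cyclic sum of $D_k\langle z_{ij},f_{,ij}\rangle$ is $N_i+N_j+N_k$, while $D_kH_{ij}=-N_i-N_j$. The left side of (16) is therefore half the cyclic sum of $D_kH_{ij}$.

By (12), $u_{ij}H_{ij}=n_in_j(\omega,\omega)-(A_i,A_j)$. Equation (13) then gives $D_kH_{ij}=-e_k\,(A_i,[A_j,A_k])$. The last factor is cyclically invariant, so the cyclic sum vanishes.

## 4 Miwa shifts and the Drinfeld–Sokolov hierarchies

In this section $n$ and $m$ are nonzero constants. Let $G$ be the adjoint group of $\mathfrak g$, let $r$ be the Coxeter number, and let $\rho$ be half the sum of the positive coroots. The eigenvalues $k$ of $\operatorname{ad}\rho$ are integers with $|k|<r$.

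The centralizer $\mathfrak h$ of the sum of the simple root vectors and the lowest root vector is a Cartan subalgebra [16]. It is graded by these eigenvalues modulo $r$. For $s\in\mathfrak h$, with $\operatorname{ad}\rho$-components $s_k$, put

$$\Omega_j(s)=\sum_{k\equiv j\ (\mathrm{mod}\ r)}\lambda^{(k-j)/r}s_k\in\mathfrak g[\lambda^{-1}],\qquad j\ge1.$$

These elements commute. They span the positive part $\mathfrak a$ of the principal Heisenberg subalgebra, with $1/\lambda$ as the usual spectral parameter.

The times of the hierarchy are the coordinates of $t\in\mathfrak a$ in a homogeneous basis, and $\partial_\Omega$ denotes the derivative along $\Omega\in\mathfrak a$. We use the dressing form of the Drinfeld–Sokolov hierarchy [17,18],

$$(\partial_\Omega\phi)\phi^{-1}=-(R_\Omega)_{\ge0},\qquad R_\Omega=\operatorname{Ad}\phi\,(\Omega),\qquad\phi(t,\lambda)\in G[[\lambda]],\tag{17}$$

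where the subscripts select powers of $\lambda$. The usual Lax operator is obtained by a gauge transformation with $\phi(t,0)$. The flows commute, so every initial value $\phi(0,\lambda)$ determines a formal power series solution. The Lax equations of the hierarchy are

$$\partial_{\Omega'}R_\Omega=[(R_{\Omega'})_{<0},R_\Omega],\qquad\Omega,\Omega'\in\mathfrak a.\tag{18}$$

Put $u=\epsilon^r$ and $v=\eta^r$, and introduce the generating series

$$R_s(\epsilon)=\operatorname{Ad}\big(\phi(t,u)\,\epsilon^{\rho}\big)s=\sum_{j=1}^r\epsilon^jR_{\Omega_j(s)}\big|_{\lambda=u},\qquad\nabla_s(\epsilon)=\sum_{j\ge1}\epsilon^{j-r}\partial_{\Omega_j(s)}.$$

Expansion in powers of $u/\lambda$ gives

$$\sum_j\epsilon^{j-r}\Omega_j(s)_{<0}=\frac{\operatorname{Ad}(\epsilon^\rho)s}{\lambda-u}.$$

For any power series $\chi(\lambda)$, the negative part of $\chi(\lambda)/(\lambda-u)$ is $\chi(u)/(\lambda-u)$. Applying $\operatorname{Ad}\phi$ and taking negative parts, we find

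$$\sum_j\epsilon^{j-r}\big(R_{\Omega_j(s)}\big)_{<0}=\frac{R_s(\epsilon)}{\lambda-u}.$$

The equations (18) with $\Omega=\Omega_j(s)$ and $\Omega'=\Omega_l(s')$, for all $j$ and $l$, are therefore equivalent to the single identity

$$(u-v)\nabla_{s'}(\eta)R_s(\epsilon)=[R_{s'}(\eta),R_s(\epsilon)].\tag{19}$$

Indeed, the powers of $\eta$ separate the values of $l$. The powers of $\epsilon$ modulo $r$ separate the values $1\le j\le r$, and $\Omega_{j+r}=\lambda^{-1}\Omega_j$.

Now choose $s,s'\in\mathfrak h$ conjugate to $\omega$. Let $\mathcal S$ be the Miwa shift [19]

$$t\mapsto t-\sum_{j\ge1}\frac rj\big(n\epsilon^j\Omega_j(s)+m\eta^j\Omega_j(s')\big).$$

It is an automorphism of $\mathbb C[[t,\epsilon,\eta]][1/\epsilon\eta]$, and

$$\partial_u\mathcal S=\mathcal S\big(\partial_u-n\nabla_s(\epsilon)\big),\qquad\partial_v\mathcal S=\mathcal S\big(\partial_v-m\nabla_{s'}(\eta)\big).$$

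Define

$$A=n\,\mathcal SR_s(\epsilon),\qquad B=m\,\mathcal SR_{s'}(\eta).\tag{20}$$

Identity (19), together with its counterpart with $s$ and $s'$ exchanged, becomes

$$(u-v)A_{,v}=(u-v)B_{,u}=[A,B].\tag{21}$$

This is (13) in two variables. In particular, the $\mathfrak g_1$-components of $A$ and $B$ are the derivatives $f_{,u}$ and $f_{,v}$ of a potential $f$.

By construction $A$ is conjugate to $n\omega$. Multiplying $\phi$ on the left by a generic constant preserves (17). After doing so, the conjugating element factorizes over the field of fractions as $e^a\pi$, with $\pi$ in the parabolic subgroup $G_{\ge0}$ of $\mathfrak g_0\oplus\mathfrak g_1$. This subgroup preserves $n\omega+\mathfrak g_1$, so $A$ has the form (10). The same holds for $B$, and $f$ solves the field equations.

In the other direction, the conjugates of $\omega$ in $\mathfrak h$ form a Weyl group orbit, and they span $\mathfrak h$ because $\mathfrak g$ is simple. Thus, *for an arbitrary series $\phi$, the fields (20) satisfy (21) for all choices of $s,s'$ if and only if all the Lax equations (18) hold.*

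The field $f$ may have many more components than the hierarchy has fields; for $E_7$ the numbers are 27 and 7. One might therefore suspect that the solutions (20) obey additional equations. We now prove that they do not. *Fix $s,s'$ and $n,m\notin\mathbb Z$. If a polynomial in $u$, $v$ and the derivatives of $f$ vanishes for all the solutions (20), then it vanishes for every solution of the field equations.*

Use (21) to eliminate mixed derivatives. The given polynomial becomes a polynomial $\mathcal P$ in $u$, $v$, $(u-v)^{-1}$ and in $\partial_u^kA$, $\partial_v^kB$ for $k\le\ell$. Let $J$ be the variety of $\ell$-jets of curves in the adjoint orbit of $\omega$. It is irreducible. For any solution, the jets of $A/n$ in $u$ and of $B/m$ in $v$ give a point of $J\times J$. It is enough to show that $\mathcal P$ vanishes on a dense subset of $J\times J$ for each pair of distinct nonzero values $u_0,v_0$.

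Put $R^{(k)}=\partial_u^kR_s(\epsilon)/k!$, the derivative being taken at fixed $t$. Apply $\partial_u^{k+1}$ to (19) with $s'=s$, and set $\eta=\epsilon$. This gives $\nabla_s(\epsilon)R^{(k)}=[R^{(0)},R^{(k+1)}]$. By induction on $k$,

$$\frac1n\,\mathcal S^{-1}\partial_u^kA=\prod_{l=1}^k\big(l-n\operatorname{ad}R^{(0)}\big)R^{(k)}+p_k\big(R^{(0)},\dots,R^{(k-1)}\big),\tag{22}$$

where the $p_k$ are universal polynomials. The analogous formula holds for $B$.

We apply $\mathcal S^{-1}$ to the relation $\mathcal P=0$, set $t=0$, and take the initial value

$$\phi(0,\lambda)=\prod_\alpha\exp\big(\tau_\alpha(\lambda)X_\alpha\big).$$

Here the $\tau_\alpha$ are polynomials, and the $X_\alpha$ are root vectors, enough of them for the product map to have dense image in $G$. All the quantities are now rational in $\epsilon,\eta$, and can be evaluated at points over $u_0,v_0$. By Hermite interpolation, the jets of the $\tau_\alpha$ at $u_0$ and $v_0$ are arbitrary. The product map is a submersion on a dense open set, so the jets of $R_s$ and $R_{s'}$ fill a dense subset of $J\times J$.

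Since $A/n$ lies in the orbit of $\omega$, formula (22) defines a morphism of $J$ to itself. The eigenvalues of $\operatorname{ad}R^{(0)}$ are $0$ and $\pm1$. For $n\notin\mathbb Z$ the product in (22) is therefore invertible, and the morphism is injective by triangularity. An injective morphism of an irreducible variety to itself has dense image. The same applies to $B$, so $\mathcal P$ vanishes on $J\times J$. This proves (C).

In particular, let $T$ be nondegenerate. Then $\det C(f_{,u},f_{,v})$ does not vanish on $J\times J$ identically, so it is nonzero for generic solutions (20). These solutions satisfy the fourth order equation itself. Every simple Lie algebra except $G_2$, $F_4$ and $E_8$ occurs in the table, and so each of the corresponding hierarchies has a generating PDE of the form (2).

## 5 A Bäcklund transformation for the whole family

As in [8], we obtain the transformation by adding a direction to the system and interpreting its coordinate as a spectral parameter. The $n_i$ may again be functions, which we assume not to vanish.

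Take a solution of (7), (8). Adjoin an index $0$, with $u_0=\kappa$ constant and $a_0=q$. The equations (8) for $a_0$ form the Riccati system

$$(u_i-\kappa)q_{,i}=n_i(a_i-q)-\tfrac12\{(a_i-q)\,f_{,i}\,(a_i-q)\},\tag{23}$$

which is compatible by (A). Let $q$ be a solution, and consider the gauge transformation of (14) by

$$W(\lambda)=e^{f}(\lambda-\kappa)^{\omega}e^{-q}.$$

Put $M_i=n_i\omega+[a_i-q,f_{,i}]$. By (23), $e^{-\operatorname{ad}q}A_i=f_{,i}+M_i+(u_i-\kappa)q_{,i}$. The first two factors to act, $e^{-q}$ and $(\lambda-\kappa)^\omega$, change the connection $A_i/(u_i-\lambda)$ successively into

$$\frac{f_{,i}+M_i+(\lambda-\kappa)q_{,i}}{u_i-\lambda}\qquad\text{and}\qquad\frac{(u_i-\kappa)f_{,i}+M_i+q_{,i}}{u_i-\lambda}-f_{,i}.$$

The factor $e^f$ removes the last term. The result is again of the form (14), with $A_i$ replaced by $\operatorname{Ad}W(u_i)A_i$. For any constant $g\in G$, the elements

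$$\widetilde A_i=\operatorname{Ad}\big(gW(u_i)\big)A_i$$

therefore satisfy (13). For generic $g$ we can factorize

$$g\,W(u_i)\,e^{a_i}=e^{\tilde a_i}\pi_i,\qquad\tilde a_i\in\mathfrak g_{-1},\quad\pi_i\in G_{\ge0}.\tag{24}$$

Then $\widetilde A_i=e^{\operatorname{ad}\tilde a_i}(n_i\omega+x_i)$ with $x_i\in\mathfrak g_1$. Equation (13) gives $\widetilde A_{i,j}=\widetilde A_{j,i}$, so $x_i=\tilde f_{,i}$ for some $\tilde f$.

To summarize, *a solution of (23), the algebraic factorization (24) and one quadrature produce a new solution $(\tilde f,\tilde a_i)$ of (7), (8).* Wherever $C(\tilde f_{,u},\tilde f_{,v})$ is invertible, $\tilde f$ solves the fourth order equation. For $1\times2$ matrices and a signed cyclic permutation $g$, this is the transformation of [8].

## 6 Invariance and reduction to Ernst equations

Put $z=(v-u)\zeta$, and introduce the one-forms

$$\theta=\langle\zeta,\mathrm df\rangle,\qquad\beta=\mathrm d\zeta+\tfrac12\{\zeta\,\mathrm df\,\zeta\}.$$

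Denoting their components by subscripts without commas, we can rewrite (4) as

$$\Lambda=\frac{u-v}2\Big(\langle\beta_v,f_{,u}\rangle+\langle\beta_u,f_{,v}\rangle-D_v\theta_u-D_u\theta_v\Big)+n\theta_v-m\theta_u.\tag{25}$$

Let $G_0$ be the centralizer of $\omega$. The pair $(f,\zeta)$ gives coordinates on $G/G_0$ through $h=e^fe^{-\zeta}$, and

$$h^{-1}\mathrm dh=\mathrm df+[\zeta,\mathrm df]-\beta,\qquad\theta=-(\omega,h^{-1}\mathrm dh).\tag{26}$$

For constant $g\in G$, write $ge^f=e^{\hat f}ke^y$, where $k\in G_0$ and $y\in\mathfrak g_{-1}$ are functions of $f$. The map $f\mapsto\hat f$ is the fractional linear action of $g$. We have $gh=\hat hk$, with $\hat\zeta=\operatorname{Ad}k\,(\zeta-y)$. By (26),

$$\mathrm d\hat f=\operatorname{Ad}k\,\mathrm df,\qquad\hat\beta=\operatorname{Ad}k\,\beta,\qquad\hat\theta=\theta+(\omega,k^{-1}\mathrm dk).$$

The last term is closed, because $\omega$ is central in $\mathfrak g_0$. It therefore equals $\mathrm d\sigma$ for a function $\sigma(f)$, and $\Lambda$ changes by

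$$-(u-v)\sigma_{,uv}+n\sigma_{,v}-m\sigma_{,u}=D_v(n\sigma-u\sigma_{,u})-D_u(m\sigma-v\sigma_{,v}).$$

This divergence does not involve $\zeta$, and $\zeta\mapsto\hat\zeta$ is an invertible affine map. The stationary value $L$ thus changes by the same divergence, which proves the invariance in (D).

We now take $u,v$ real, with

$$n=-\tfrac12+\mathrm i\nu(u),\qquad m=-\tfrac12+\mathrm i\mu(v)$$

for real functions $\nu,\mu$. Let $K(f,\bar f)$ be a real function with invertible mixed Hessian $K_{f\bar f}$. Suppose that $\zeta=\partial K/\partial f$ satisfies

$$\partial\zeta=-\tfrac12\{\zeta\,\mathrm df\,\zeta\},\tag{27}$$

where $\partial$ is the holomorphic differential.

Such a Kähler potential exists locally on every irreducible Hermitian symmetric space. Indeed, take the corresponding real form of $\mathfrak g$, whose conjugation sends $\omega$ to $-\omega$, and scale the invariant form to be real on it. The space is the orbit of the real group through the base point of $G/G_0$. In a real frame, conjugation exchanges the $\mathfrak g_1$- and $\mathfrak g_{-1}$-components of the Maurer–Cartan form. By (26), $\beta$ is then an invertible linear combination of the $\mathrm d\bar f$, which gives (27). Moreover, $\mathrm d\theta=\langle\beta\wedge\mathrm df\rangle$ is an imaginary $(1,1)$-form. Locally, the $(1,0)$-form $\theta$ therefore equals $\partial K$ with $K$ real.

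On the submanifold $\zeta=\partial K/\partial f$ we have $\beta=\bar\partial\zeta$. Up to a divergence, (25) becomes

$$\frac{u-v}2\Big(K_{f\bar f}(f_{,u},\bar f_{,v})+K_{f\bar f}(f_{,v},\bar f_{,u})\Big)+\mathrm i(\nu\theta_v-\mu\theta_u).$$

This is real up to a further divergence, since $\operatorname{Re}\theta=\frac12\mathrm dK$.

Let $\mathcal E_f$ and $\mathcal E_\zeta$ be the Euler–Lagrange expressions of the unrestricted Lagrangian. The variation of the restricted action is the integral of

$$\langle\mathcal E_f,\delta f\rangle+\langle K_{ff}\,\delta f+K_{f\bar f}\,\delta\bar f,\;\mathcal E_\zeta\rangle.$$

By reality, the coefficients of $\delta f$ and $\delta\bar f$ are complex conjugates. Hence $\mathcal E_\zeta=0$ implies $\mathcal E_f=0$. The condition $\mathcal E_\zeta=0$ is (5), which here reads

$$(u-v)\Big(f_{,uv}-\Big\{f_{,u}\;\frac{\partial K}{\partial f}\;f_{,v}\Big\}\Big)+mf_{,u}-nf_{,v}=0.\tag{28}$$

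These are the Ernst equations of the symmetric space, with Weyl terms $\nu,\mu$. We conclude that *every solution of (28) solves the field equations (5), (6), and so it solves the fourth order equation wherever $C$ is invertible.* This completes the proof of (D).

As an example, write a $p\times q$ matrix as $f=(E,\Phi)$ with $E$ square, and take

$$K=\log\det\Delta,\qquad\Delta=E+E^\dagger+\Phi\Phi^\dagger.$$

Then $\zeta=\binom{I}{\Phi^\dagger}\Delta^{-1}$ and $\partial\zeta=-\zeta\,\mathrm df\,\zeta$, as (27) requires. Equation (28) becomes

$$f_{,uv}+\frac{mf_{,u}-nf_{,v}}{u-v}=(E_{,u}+\Phi_{,u}\Phi^\dagger)\Delta^{-1}f_{,v}+(E_{,v}+\Phi_{,v}\Phi^\dagger)\Delta^{-1}f_{,u}.$$

For $(p,q)=(1,2)$ these are the Einstein–Maxwell–Weyl equations of [5,8]. For $p=q$ and $\nu=\mu=0$ they are matrix Ernst equations of the kind studied in [3,4].

## 7 Discussion

The classification explains why the construction of [8] stops at two components. Among the projective spaces $\mathrm{Gr}(1,r)$, only $r=2$ and $r=3$ occur in the table. The natural continuation of that sequence is $\mathrm{Gr}(2,4)$, $\mathrm{Gr}(2,5)$, $\mathrm{Gr}(3,6)$ and so on. The degenerate simple pairs still have the auxiliary system (5), (6), with its Lax pair, hierarchy, Bäcklund transformation and Ernst reduction. For them, only the elimination of $z$ through (5) fails.

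Our classification concerns Lagrangians of the form (2) with a constant tensor, and the list in (B) is restricted to simple pairs. The algebras $G_2$, $F_4$ and $E_8$ have no grading of the required kind, so generating PDEs for their hierarchies would need a different ansatz. The interpretation of $\nu$ and $\mu$ as a neutrino field is taken from the Einstein–Maxwell case, and we have not derived it for the other spaces. Finally, the scaling reductions of the systems in [6,9] lead to Painlevé VI and to a higher order analogue of it. It would be interesting to identify the corresponding reductions of (15) and of the two exceptional systems.
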